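\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\pcom}{{}^{\wedge}_{p}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title{Covering spaces of $p$-local finite groups by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

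\begin{abstract}
Broto, Castellana, Grodal, Levi and Oliver proved that a regular covering
space of the nerve of a centric linking system, with finite $p$-solvable deck
group, is again such a nerve up to homotopy. They also computed the largest
$p$-group quotient and the largest $p'$-group quotient of the fundamental group.
We give short proofs of these results, based on one fixed point congruence.
We also show that for covering spaces which are not regular the conclusion can
fail, but always holds after $p$-completion.
\end{abstract}

\maketitle

Let $(S,\F,\Lk)$ be a $p$-local finite group. Thus $\F$ is a saturated fusion
system over the finite $p$-group $S$, and $\Lk$ is a centric linking system
for $\F$. Set $\pi=\pi_1(|\Lk|)$. If $|\Lk|$ is viewed as an analogue of the
classifying space of a finite group, then its finite covering spaces should
play the role of subgroups. Broto, Castellana, Grodal, Levi and Oliver
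\cite{BCGLO2} made this precise for $p$-solvable quotients of $\pi$.
The purpose of this paper is to give a simpler proof of their covering
theorem, and of the two theorems which compute the relevant quotients.

For any group $G$, let $O^p(G)$ and $O^{p'}(G)$ denote the intersections of
the normal subgroups whose index is finite and is a power of $p$, or prime to
$p$, respectively.

\begin{Th}\label{ThA}
Among the normal subgroups of $\pi$ with finite $p$-solvable quotient there is
a smallest one, $N_0$. Let $Y$ be a connected covering space of $|\Lk|$ whose
fundamental group $H$ contains $N_0$. Then there is a $p$-local finite group
$(S',\F',\Lk')$, with $S'\le S$ and $\F'\subseteq\F$, such that the following
hold.
\begin{enumerate}
\item[(a)] If $H$ is normal in $\pi$, or contains $O^p(\pi)$ or
$O^{p'}(\pi)$, then $Y\simeq|\Lk'|$.
\item[(b)] In all cases, $Y\pcom\simeq|\Lk'|\pcom$.
\end{enumerate}
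\end{Th}

The cases listed in (a) are those proved in
\cite[Theorem 3.9 and Corollary 3.10]{BCGLO2}. Theorem A in the introduction
of that paper asserts that $Y\simeq|\Lk'|$ for every $H\ge N_0$, but this is
false. Take $p=2$, and let $(S,\F,\Lk)$ come from the alternating group $A_4$.
Since $S$ is abelian, $\Lk$ has one object and $|\Lk|=BA_4$. Hence $N_0=1$,
and $BC_3$ is one of the covering spaces in question. Suppose that
$BC_3\simeq|\Lk'|$ with $S'\le S$. Then $\Lk'$ also has one object, so
$\Aut_{\Lk'}(S')\cong C_3$. This forces $S'=1$, and then
$\Aut_{\Lk'}(S')=1$, a contradiction. Part (b) is what remains true for
arbitrary $H$.

The next two results are Theorems B and C of \cite{BCGLO2}. The
\emph{hyperfocal subgroup} of $\F$ is
\[ O^p_\F(S)=\bigl\langle g^{-1}\alpha(g) \bigm| g\in P\le S,\
\alpha\in O^p(\Aut_\F(P))\bigr\rangle\nsg S. \]

\begin{Th}\label{ThB}
The natural map from $S$ induces isomorphisms
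\[ S/O^p_\F(S)\cong\pi/O^p(\pi)\cong\pi_1(|\Lk|\pcom). \]
\end{Th}

Let $O^{p'}_*(\F)$ be the subcategory of $\F$ consisting of all composites of
restrictions of automorphisms of $p$-power order. Let
$\Out^0_\F(S)\le\Out_\F(S)$ be generated by the classes of those automorphisms
whose restriction to some $\F$-centric subgroup lies in $O^{p'}_*(\F)$.

\begin{Th}\label{ThC}
The natural map from $\Out_\F(S)$ induces an isomorphism
\[ \Out_\F(S)/\Out^0_\F(S)\cong\pi/O^{p'}(\pi). \]
\end{Th}

Theorem \ref{ThB} is proved in Section 2, Theorem \ref{ThA} in Section 3, and
Theorem \ref{ThC} in Section 4. We do not treat the results of \cite{BCGLO2}
on fibrations and central extensions (Theorems D and E there).

The original proof of Theorem \ref{ThA} rests on the theory of quasicentric
linking systems from \cite{BCGLO1}. It encodes a quotient of $\pi$ by a
set-valued ``fusion mapping triple'', checks saturation in the $p$-group and
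$p'$-group cases, and iterates. The original proof of Theorem \ref{ThB} builds
a functor one conjugacy class at a time, and uses Puig's hyperfocal theorem for
finite groups \cite{Pu}. The later accounts that we know
\cite{AKO,Gz,LR} follow or quote these arguments.

We use none of this machinery. Our starting point is that for $P\nsg Q$, the
set $S\backslash\Mor(Q,S)$ is the set of $Q$-fixed points in
$S\backslash\Mor(P,S)$. Counting in these sets gives a Sylow theorem in the
covering space, which identifies that space in one step. Averaging over them
gives the hyperfocal theorem. The one substantial fact about fusion systems
needed for Theorems \ref{ThA}(a), \ref{ThB} and \ref{ThC} is the standard
saturation criterion (F3) below, which is also used in \cite{BCGLO2}.

Several of our tools come from earlier work. Transporter systems are due to
Oliver and Ventura, and the lemmas in Section 1 are versions of results in
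\cite[\S\S3--4]{OV}; we include their short proofs. For centric subgroups, the
congruence appears in \cite[\S2]{BLO3}. Lemma \ref{add} is a case of Chermak's
method of expansion \cite[\S5]{Ch}, which Henke \cite{He} used to construct
subcentric linking systems. The maximal morphisms in Section 2 correspond to
the elements of Chermak's locality. The averaging there is a form of the
classical transfer argument; see \cite{DGPS} for transfer in fusion systems.
The proof of Theorem \ref{ThC} is essentially that of
\cite[Proposition 5.2]{BCGLO2}.

\section{A brief review of linking and transporter systems}

We follow the terminology of \cite{BLO2}, and write $c_s(g)=sgs^{-1}$. The
notation $P<Q$ means proper inclusion. A fusion system $\F$ over $S$ is
\emph{saturated} if the following hold for all $P\le S$.
\begin{enumerate}
\item[(I)] If $P$ is fully normalized, then it is fully centralized and
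$\Aut_S(P)$ is a Sylow $p$-subgroup of $\Aut_\F(P)$.
\item[(II)] If $\varphi\in\Hom_\F(P,S)$ has fully centralized image, then it
extends in $\F$ to
$N_\varphi=\{g\in N_S(P)\mid\varphi c_g\varphi^{-1}\in\Aut_S(\varphi(P))\}$.
\end{enumerate}
A subgroup $P$ is \emph{$\F$-centric} if $C_S(P')\le P'$ for all
$\F$-conjugates $P'$ of $P$. A \emph{centric linking system} is a category
$\Lk$ on the $\F$-centric subgroups, with a functor $\rho$ to $\F$ and
monomorphisms $\delta\colon P\to\Aut_\Lk(P)$ which lift conjugation. One
requires that $Z(P)$ act freely on $\Mor_\Lk(P,Q)$ with orbit set
$\Hom_\F(P,Q)$, and that (T2) below hold. We use three standard facts.
\begin{enumerate}
\item[(F1)] In a saturated fusion system, every morphism is a composite of
restrictions of morphisms between centric subgroups \cite[Theorem A.10]{BLO2}.
\item[(F2)] If $\F$ is saturated, $Q$ is fully normalized, and $P$ is
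$\F$-conjugate to $Q$, then some $\F$-morphism $N_S(P)\to N_S(Q)$ takes $P$ to
$Q$ \cite[Proposition A.2(b)]{BLO2}.
\item[(F3)] Let $\Delta$ be a set of subgroups which is closed under
$\F$-conjugacy and contains all $\F$-centric subgroups. If every morphism in
$\F$ is a composite of restrictions of morphisms between members of $\Delta$,
and (I) and (II) hold for all $P\in\Delta$, then $\F$ is saturated
\cite[Theorem 2.2]{BCGLO1}, \cite[Theorem I.3.10]{AKO}.
\end{enumerate}

\begin{Defi}
A \emph{transporter system} over $S$ is a finite category $\T$ whose objects
form a nonempty set of subgroups of $S$, closed under overgroups, with the
following structure. Each morphism $\varphi\colon P\to Q$ induces,
functorially, a monomorphism of groups $\rho(\varphi)\colon P\to Q$. We write
$\varphi(g)$ for $\rho(\varphi)(g)$. For any objects $P$ and $Q$ there is an
injection
\[ \delta\colon\{s\in S\mid sPs^{-1}\le Q\}\longrightarrow\Mor_\T(P,Q). \]
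These injections send products to composites, and $\rho(\delta(s))=c_s$. We
write $\delta_P$ when $P=Q$. The morphisms $\delta(1)$ are called
\emph{inclusions}. The axioms are as follows.
\begin{enumerate}
\item[(T1)] Every morphism is an epimorphism in the categorical sense, and
factors uniquely as an isomorphism followed by an inclusion.
\item[(T2)] $\varphi\delta_P(g)=\delta_Q(\varphi(g))\varphi$ for all
$\varphi\colon P\to Q$ and $g\in P$.
\item[(T3)] If $\varphi\colon P\to P'$ is an isomorphism, $P\nsg Q\le S$, and
$\varphi\delta_P(Q)\varphi^{-1}\le\delta_{P'}(N_S(P'))$, then $\varphi$ extends
to a morphism $Q\to S$.
\item[(T4)] $\delta_S(S)$ is a Sylow $p$-subgroup of $\Aut_\T(S)$.
\end{enumerate}
\end{Defi}

Here $\psi$ \emph{extends} $\varphi$, and $\varphi$ is a \emph{restriction} of
$\psi$, if the two commute with the inclusions of their sources and targets.
By (T1), a morphism $\psi\colon Q\to Q'$ restricts to a unique isomorphism
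$\varphi\colon P\to\psi(P)$ for each object $P\le Q$, and $\psi$ is determined
by $\varphi$. Restricting (T2) gives
\begin{equation}\label{conj}
\varphi\,\delta_P(g)\,\varphi^{-1}=\delta_{\psi(P)}(\psi(g))
\qquad\text{for } g\in N_Q(P).
\end{equation}
When composing morphisms, we often leave restrictions implicit.

The \emph{fusion system of $\T$} consists of all composites of restrictions of
the maps $\rho(\varphi)$. Each of its morphisms between objects of $\T$ lifts
to $\T$. Set $E(P)=\Ker[\Aut_\T(P)\to\Aut(P)]$. By (T1), two lifts of a map
$P\to Q$ differ by a unique element of $E(P)$, and $E(Q)$ acts freely on
$\Mor_\T(P,Q)$. So $\T$ is a transporter system in the sense of
\cite[Definition 3.1]{OV}. An object $P$ is \emph{radical} if
$O_p(\Aut_\T(P))=\delta_P(P)$.

\begin{Lem}
If $(S,\F,\Lk)$ is a $p$-local finite group, then $\Lk$ is a transporter system
with fusion system $\F$.
\end{Lem}

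\begin{proof}
Choose lifts to $\Lk$ of the inclusions $P\to S$, taking the identity for
$P=S$. By \cite[Lemma 1.10 and Proposition 1.11]{BLO2}, these determine
injections $\delta$ as above, and morphisms factor uniquely as in (T1). So
\eqref{conj} holds. Axiom (T4) follows from (I). In the situation of (T3),
$\rho(\varphi)$ extends to $Q$ by (II). A lift $\psi$ of this extension
restricts to $\varphi\delta(z)$ for some $z\in Z(P)$, and $\psi\delta(z^{-1})$
extends $\varphi$.

To see that all morphisms are epimorphisms, it suffices to show that
$\psi,\psi'\colon Q\to S$ are equal if they agree on an object $P\nsg Q$. By
\eqref{conj} we have $\rho(\psi)=\rho(\psi')$, so $\psi'=\psi\delta(z)$ with
$z\in Z(Q)\le Z(P)$. Restriction to $P$ shows that $z=1$. The fusion system is
$\F$ by (F1).
\end{proof}

For an object $P$ of a transporter system $\T$, set
$\Rep(P)=S\backslash\Mor_\T(P,S)$, where $S$ acts through $\delta_S$. The group
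$\Aut_\T(P)$ acts on this set on the right, and hence so does $N_S(P)$.

\begin{Lem}\label{count}
Let $P$ be an object of a transporter system $\T$.
\begin{enumerate}
\item[(a)] If $P\nsg Q\le S$, then restriction is a bijection from $\Rep(Q)$ to
the fixed set $\Rep(P)^Q$. Moreover, $|\Rep(P)|$ is prime to $p$.
\item[(b)] For each $p$-subgroup $V\le\Aut_\T(P)$, there is an isomorphism
$\varphi\colon P\to P'$ such that $\varphi V\varphi^{-1}\le\delta_{P'}(N_S(P'))$.
\item[(c)] If $P$ is fully normalized, then $\delta_P(N_S(P))$ is a Sylow
$p$-subgroup of $\Aut_\T(P)$. Also, for each conjugate $P'$ of $P$, some
isomorphism $P'\to P$ extends to $N_S(P')$.
\end{enumerate}
\end{Lem}

\begin{proof}
The class in $\Rep(P)$ of an isomorphism $\varphi\colon P\to P'$ is fixed by
$\alpha\in\Aut_\T(P)$ exactly when
$\varphi\alpha\varphi^{-1}\in\delta_{P'}(N_S(P'))$. So the restriction map in
(a) has image $\Rep(P)^Q$ by \eqref{conj} and (T3), and it is injective by
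(T1). Thus $|\Rep(P)|\equiv|\Rep(Q)|\pmod p$. Passing along a subnormal series
from $P$ to $S$ and using (T4), we get (a). It follows that $V$ has a fixed
point in $\Rep(P)$, which is (b). The first statement in (c) follows from (b)
by comparing orders, and the second then follows from Sylow's theorem and (T3).
\end{proof}

\begin{Lem}\label{alperin}
Every isomorphism in a transporter system is a composite of restrictions of
automorphisms of fully normalized radical objects.
\end{Lem}

\begin{proof}
We use downward induction on the order of the source $P$. The object $S$ is
radical by (T4), so assume $P<S$. By Lemma \ref{count}(c) and induction, it
suffices to treat an automorphism $\alpha$ of a fully normalized object $P$. If
$P$ is not radical, then $O_p(\Aut_\T(P))=\delta_P(Q)$ for some
$P<Q\le N_S(P)$. In that case $\alpha$ extends to $Q$ by (T3), and induction
applies.
\end{proof}

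\begin{Lem}\label{delete}
Let $\T'$ be a full subcategory of a transporter system $\T$. Assume that its
set of objects is closed under isomorphism and overgroups, and contains all
radical objects. Then the inclusion $|\T'|\to|\T|$ is a homotopy equivalence.
\end{Lem}

\begin{proof}
By deleting the smallest subgroups first, we may assume that $\T'$ omits just
one isomorphism class. By Quillen's Theorem A \cite[\S1]{Q}, it suffices to
show that the undercategory $P{\downarrow}\T'$ is contractible for each $P$ in
that class. Its objects are the morphisms $\varphi\colon P\to Q$ with
$\varphi(P)<Q$. By (T1), there is at most one morphism from one of these
objects to another. Replacing $Q$ by $N_Q(\varphi(P))$ deforms this category
into the full subcategory where $\varphi(P)\nsg Q$.

Send such an object to $\varphi^{-1}\delta_{\varphi(P)}(Q)\varphi$. By
\eqref{conj}, this defines a functor to the poset of $p$-subgroups of
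$G=\Aut_\T(P)$ which properly contain $\delta_P(P)$. The functor is full by
(T3) and surjective on objects by Lemma \ref{count}(b), so it is an
equivalence. Since $P$ is not radical, the maps $V\le V\,O_p(G)\ge O_p(G)$
contract the poset.
\end{proof}

\begin{Prop}\label{recognize}
Let $\T$ be a transporter system with fusion system $\F$, and assume that all
$\F$-centric subgroups are objects of $\T$. Then $\F$ is saturated. If in
addition every $E(P)$ is a $p$-group, then the full subcategory $\T^c$ on the
$\F$-centric subgroups is a centric linking system for $\F$, and
$|\T^c|\simeq|\T|$.
\end{Prop}

\begin{proof}
Let $P$ be a fully normalized object. By Lemma \ref{count}(c), $\Aut_S(P)$ is
Sylow in $\Aut_\F(P)$, and $\delta(C_S(P))$ is Sylow in $E(P)$. Hence (I)
holds for $P$, and $\delta(C_S(P'))$ is Sylow in $E(P')$ for each fully
centralized object $P'$. For any isomorphism $\varphi$ onto such a $P'$, the
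$p$-group $\varphi\delta(N_{\rho(\varphi)})\varphi^{-1}$ lies in
$E(P')\delta(N_S(P'))$, in which $\delta(N_S(P'))$ is Sylow. So by (T3),
$e\varphi$ extends to $N_{\rho(\varphi)}$ for some $e\in E(P')$. This proves
(II) for objects, and $\F$ is saturated by (F3).

Now assume that every $E(P)$ is a $p$-group. Then $E(P)=\delta(C_S(P))$ for each
fully centralized object $P$. Thus $E(P)=\delta(Z(P))$ when $P$ is centric, and
$\T^c$ is a centric linking system. If $P$ is fully centralized and not
centric, then $E(P)\not\le\delta(P)$, so $P$ and its conjugates are not
radical. Lemma \ref{delete} now applies.
\end{proof}

Finally, we fix notation for fundamental groups, taking $S$ as base point. A
morphism $\varphi\colon P\to Q$, together with the inclusions of $P$ and $Q$
into $S$, forms a loop in $|\T|$. Let $J(\varphi)\in\pi_1(|\T|)$ be its class.
Then $J$ is multiplicative, is trivial on inclusions, and is unchanged by
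restriction. The elements $J(\varphi)$ generate $\pi_1(|\T|)$, and every functor
from $\T$ to a group which is trivial on inclusions factors uniquely through
$J$. Set $j(s)=J(\delta(s))$ for $s\in S$. By (T2),
\begin{equation}\label{degree}
j(\varphi(g))=J(\varphi)\,j(g)\,J(\varphi)^{-1}.
\end{equation}
When an inclusion of transporter systems over $S$ induces a homotopy
equivalence, we identify the two fundamental groups. This is compatible
with $J$.

\section{The hyperfocal subgroup theorem}

Fix a $p$-local finite group $(S,\F,\Lk)$. If $U$ is a fully normalized object,
then $\Aut_\Lk(U)=\delta(N_S(U))\,O^p(\Aut_\Lk(U))$. So by Lemma \ref{alperin},
\begin{itemize}
\item[($*$)] every morphism in $\Lk$ is a composite of morphisms $\delta(s)$ and
restrictions of automorphisms of order prime to $p$.
\end{itemize}
Call a morphism with target $S$ \emph{maximal} if it does not extend to a
larger source.

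\begin{Lem}\label{maximal}
Every morphism $\varphi\colon P\to S$ in $\Lk$ has a unique maximal extension.
If $\varphi$ is maximal, and $\delta(s)\varphi=\varphi\delta(t)$ for some
$s\in S$ and $t\in N_S(P)$, then $t\in P$ and $s=\varphi(t)$.
\end{Lem}

\begin{proof}
Let $Q\le N_S(P)$ be the stabilizer of $S\varphi\in\Rep(P)$. By Lemma
\ref{count}(a), $\varphi$ extends to some $\varphi_Q\colon Q\to S$. If
$\psi\colon U\to S$ is any proper extension of $\varphi$, then
$P<N_U(P)\le Q$, and $\psi$ agrees with $\varphi_Q$ on $N_U(P)$ by (T1). By
downward induction on $|P|$, the morphisms $\psi$ and $\varphi_Q$ have the same
unique maximal extension. This proves the first statement. If $\varphi$ is
maximal, then $Q=P$, and the second statement follows from (T2) and (T1).
\end{proof}

\begin{Prop}\label{average}
There is a homomorphism $\pi\to S/O^p_\F(S)$ whose composite with $j$ is the
projection.
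\end{Prop}

\begin{proof}
Choose a series of normal subgroups of $S$, from $S$ down to $O^p_\F(S)$, with
factors of order $p$. Let $K>K_0$ be consecutive terms. Assume that we have a
functor $\theta\colon\Lk\to S/K$ with $\theta(\delta(s))=sK$ for all morphisms
$\delta(s)$, as we do when $K=S$. It suffices to construct such a functor for
$K_0$. Write $\bar S=S/K_0$ and $\bar s=sK_0$. The subgroup $Z=K/K_0$ is
central of order $p$ in $\bar S$.

If $\varphi\colon P\to Q$ is a morphism and $e\in\bar S$ lifts
$\theta(\varphi)$, then
\begin{equation}\label{lift}
e\,\bar g\,e^{-1}=\overline{\varphi(g)}\qquad\text{for all } g\in P.
\end{equation}
Indeed, the left side does not depend on the lift, so by ($*$) it suffices to
check two cases. The case $\varphi=\delta(s)$ is clear. If $\varphi$ is an
automorphism of order prime to $p$, then $\theta(\varphi)=1$, and
$g^{-1}\varphi(g)\in O^p_\F(S)\le K_0$.

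\smallskip\noindent\textbf{Step 1: }
We choose a lift $f(x)\in\bar S$ of $\theta(x)$ for each morphism $x$ with
target $S$, in such a way that $f$ is unchanged by restriction and
\[ f(\delta(s)\,x\,\delta(t))=\bar s\,f(x)\,\bar t
\qquad\text{for } s,t\in S. \]
To do this, choose $f$ arbitrarily on one maximal morphism in each
$(S\times S)$-orbit. The displayed formula extends it to all maximal morphisms,
and this is well defined by Lemma \ref{maximal} and \eqref{lift}. For any other
$x$, use the value of $f$ on its maximal extension.

\smallskip\noindent\textbf{Step 2: }
If $a_1,\dots,a_n$ lie in one coset $aZ$ and $p\nmid n$, define their
\emph{mean} to be
\[ a\,\Bigl(\prod_i a^{-1}a_i\Bigr)^m,\qquad\text{where } mn\equiv1\pmod p. \]
This does not depend on the choice of $a$. The mean of a termwise product of
two such families is the product of their means. Deleting $p$ equal terms does
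not change the mean.

For an isomorphism $\varphi\colon Q\to Q'$ in $\Lk$, define a function on
$\Rep(Q')$ by
\[ t_\varphi(Sx)=f(x)^{-1}f(x\varphi). \]
Its values lift $\theta(\varphi)$, and $|\Rep(Q')|$ is prime to $p$. Let
$\lambda(\varphi)$ be the mean of $t_\varphi$ over $\Rep(Q')$. Clearly
$\lambda(\delta(s))=\bar s$. For composable isomorphisms we have
$t_{\psi\varphi}(Sx)=t_\psi(Sx)\,t_\varphi(Sx\psi)$, and $Sx\mapsto Sx\psi$ is
a bijection. Hence $\lambda(\psi\varphi)=\lambda(\psi)\lambda(\varphi)$.

\smallskip\noindent\textbf{Step 3: }
We show that $\lambda$ is unchanged by restriction. It suffices to consider the
restriction $\varphi_0\colon P\to P'$ of $\varphi\colon Q\to Q'$ to an object
$P\nsg Q$. For $g\in Q$ and $g'=\varphi(g)$, formulas \eqref{conj} and
\eqref{lift} give
\[ t_{\varphi_0}(Sx\,\delta(g'))
=\overline{g'}^{\,-1}\,t_{\varphi_0}(Sx)\,\bar g=t_{\varphi_0}(Sx). \]
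So $t_{\varphi_0}$ is constant on the $Q'$-orbits in $\Rep(P')$, and the
nontrivial orbits can be deleted without changing the mean. By Lemma
\ref{count}(a), what remains is $\Rep(Q')$, on which $t_{\varphi_0}$ agrees
with $t_\varphi$. Thus $\lambda(\varphi_0)=\lambda(\varphi)$.

By (T1), $\lambda$ now extends to a functor $\Lk\to\bar S$ which is trivial on
inclusions, and this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $\theta$ be a surjection from $\pi$ onto a finite $p$-group. By ($*$), the
composite $\theta j$ is surjective. We claim that its kernel contains
$g^{-1}\alpha(g)$ whenever $g\in P\le S$ and $\alpha\in\Aut_\F(P)$ has order
prime to $p$. The kernel is closed under $\F$-conjugacy by \eqref{degree}, so
we may assume that $P$ is fully centralized. Then $\alpha$ extends by (II) to
an automorphism of the centric subgroup $PC_S(P)$. The $p'$-part of a lift of
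this extension to $\Lk$ still induces $\alpha$ on $P$, and it is killed by
$\theta J$. So the claim follows from \eqref{degree}.

These elements generate $O^p_\F(S)$. Hence every finite $p$-group quotient of
$\pi$ has order at most $|S/O^p_\F(S)|$. By Proposition \ref{average}, it
follows that $j$ induces an isomorphism $S/O^p_\F(S)\cong\pi/O^p(\pi)$.

The natural map $S\to\pi_1(|\Lk|\pcom)$ is onto
\cite[Proposition 1.12]{BLO2}, so $\pi_1(|\Lk|\pcom)$ is a finite $p$-group
quotient of $\pi$. It is the largest one, because the classifying space of the
finite $p$-group $\pi/O^p(\pi)$ is $p$-complete, and so the map from $|\Lk|$ to
that space factors through $|\Lk|\pcom$.
\end{proof}

\section{Covering spaces with $p$-solvable monodromy}

We keep $(S,\F,\Lk)$ fixed. For $H\le\pi$, set $S_H=j^{-1}(H)$. If $N\nsg\pi$,
then $S_N$ is strongly closed in $\F$ by \eqref{degree}. Set
\[ \Delta_N=\{P\le S\mid C_{S_N}(P')\le P'\text{ for all $\F$-conjugates $P'$
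of $P$}\}. \]
This set is closed under $\F$-conjugacy and overgroups, and contains $S_N$ and
all $\F$-centric subgroups. By (F2), a fully normalized subgroup $Q$ lies in
$\Delta_N$ if and only if $C_{S_N}(Q)\le Q$.

We first enlarge $\Lk$ so that its set of objects is $\Delta_N$, and then pass
to the covering space.

\subsection{Adding objects}

Let $\T$ be a transporter system with fusion system $\F$. Let $\Pc$ be an
$\F$-conjugacy class whose members are not objects of $\T$, but whose proper
overgroups are. Fix a fully normalized $Q\in\Pc$. Let $\T_Q$ be the subcategory
whose objects are the subgroups $U$ with $Q<U\le N_S(Q)$, and whose morphisms
are those which take $Q$ to $Q$.

This is a transporter system over $N_S(Q)$. Axioms (T1)--(T3) are inherited
from $\T$. For (T4), let $V$ be a $p$-subgroup of $\Aut_{\T_Q}(N_S(Q))$. By
Lemma \ref{count}(b), $V$ is isomorphic to a subgroup of $S$ which normalizes
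a conjugate of $Q$, and so $|V|\le|N_S(Q)|$.

\begin{Lem}\label{add}
Assume that $Q<R\nsg N_S(Q)$, and that for each radical object $U$ of $\T_Q$,
the subgroup $R$ is contained in $U$ and is invariant under $\Aut_{\T_Q}(U)$.
Then $\T$ is a full subcategory of a transporter system $\T^+$ with fusion
system $\F$, whose new objects are the members of $\Pc$. Restriction is an
isomorphism $\Aut_{\T_Q}(R)\cong\Aut_{\T^+}(Q)$, and the inclusion
$|\T|\to|\T^+|$ is a homotopy equivalence.
\end{Lem}

\begin{proof}
Set $G=\Aut_{\T_Q}(R)$. By Lemma \ref{alperin}, each $\psi\colon U\to U'$ in
$\T_Q$ extends to a morphism $UR\to U'R$ which takes $R$ to $R$. The extension
is unique by (T1). Let $\mu(\psi)\in G$ be its restriction to $R$. Then $\mu$
is multiplicative and unchanged by restriction, and $\mu(\psi)$ acts on $Q$ as
$\psi$ does. By (T1), (T3) and \eqref{conj}, it gives bijections
\begin{equation}\label{mu}
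\mu\colon\Mor_{\T_Q}(U,U')\xrightarrow{\ \cong\ }
\{h\in G\mid h\,\delta_R(U)\,h^{-1}\le\delta_R(U')\}.
\end{equation}

Using (F2), choose for each $P\in\Pc$ a morphism
$\chi_P\colon N_S(P)\to N_S(Q)$ in $\T$ with $\chi_P(P)=Q$, taking
$\chi_Q=\Id$. For $\varphi\colon U\to U'$ in $\T$, and $P\in\Pc$ with $P<U$,
set
\[ \varphi[P]=\mu\bigl(\chi_{\varphi(P)}\,\varphi\,\chi_P^{-1}\bigr)\in G, \]
where the composite is defined on $\chi_P(N_U(P))$. This element is unchanged
when $\varphi$ is restricted to a smaller object containing $P$. Moreover,
\begin{equation}\label{cocycle}
(\psi\varphi)[P]=\psi[\varphi(P)]\,\varphi[P],\qquad
\delta_S(g)[P]=\delta_R(\chi_P(g))\quad\text{for } g\in N_S(P).
\end{equation}

Let $P\in\Pc$, and let $W$ be an old or a new object. Define a morphism
$P\to W$ in $\T^+$ to be a pair $(P',h)$, where $P'\in\Pc$, $P'\le W$ and
$h\in G$. There are no morphisms from old objects to new ones. Set
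\begin{align*}
(P'',h')\circ(P',h)&=(P'',h'h), &
\varphi\circ(P',h)&=(\varphi(P'),\,\varphi[P']\,h),\\
\rho(P',h)&=\chi_{P'}^{-1}\,h\,\chi_P|_P, &
\delta(s)&=(sPs^{-1},\,\delta_S(s)[P]).
\end{align*}
By the first formula in \eqref{cocycle}, this defines a category in which
$\rho$ and $\delta$ respect composition. The inclusion $P\to W$ is $(P,1)$, and
$\varphi$ restricts on $P$ to $(\varphi(P),\varphi[P])$. The fusion system is
still $\F$.

We check the axioms. Unique factorization is clear. If
$\varphi,\varphi'\colon U\to U'$ in $\T$ agree on $P$, then they agree on
$N_U(P)$ by \eqref{mu}, and hence are equal. This proves (T1), and also the
injectivity of $\delta$. By the second formula in \eqref{cocycle}, (T2) for
$(P',h)$ follows from (T2) for $h$. Axiom (T4) is unchanged. For (T3), suppose
that $(P',h)\colon P\to P'$ conjugates $\delta_P(U)$ into
$\delta_{P'}(N_S(P'))$, where $P<U\le N_S(P)$. By \eqref{cocycle} and
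\eqref{mu}, we have $h=\mu(\psi)$ for some
$\psi\colon\chi_P(U)\to\chi_{P'}(N_S(P'))$. Then $\chi_{P'}^{-1}\psi\chi_P$
extends $(P',h)$ to $U$.

Finally, each $h\in G$ restricts on $Q$ to $(Q,h)$, so $\Aut_{\T^+}(Q)\cong G$.
Since $\delta_R(R)\nsg G$, the new objects are not radical. Hence
$|\T|\simeq|\T^+|$ by Lemma \ref{delete}.
\end{proof}

The next observation will be used twice to produce normal $p$-subgroups.

\begin{Lem}\label{coprime}
Let $\T\supseteq\Lk$ be a transporter system over $S$ such that the inclusion
$|\Lk|\to|\T|$ is a homotopy equivalence, and let $N\nsg\pi$. Let $U$ be an
object, and let $Q\nsg U$ satisfy $U\cap C_{S_N}(Q)\le Q$. If
$\alpha\in\Aut_\T(U)$ has order prime to $p$, acts trivially on $Q$, and has
$J(\alpha)\in N$, then $\alpha\in E(U)$.
\end{Lem}

\begin{proof}
For $u\in U$, the element $c=u^{-1}\alpha(u)$ centralizes $Q$, and it lies in
$S_N$ by \eqref{degree}. So $c\in Q$, and $\alpha^k(u)=uc^k$ for all $k$. Taking
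$k$ to be the order of $\alpha$ gives $c=1$.
\end{proof}

\begin{Prop}\label{expand}
Let $N\nsg\pi$ have finite $p$-solvable quotient. Then $\Lk$ is a full
subcategory of a transporter system $\T$, with fusion system $\F$ and set of
objects $\Delta_N$, such that the inclusion $|\Lk|\to|\T|$ is a homotopy
equivalence and
\begin{itemize}
\item[$(\dagger_N)$] $E(P)\cap J^{-1}(N)$ is a $p$-group for every object $P$.
\end{itemize}
Each $\Aut_\T(P)$ is isomorphic to a subgroup of some automorphism group in
$\Lk$.
\end{Prop}

\begin{proof}
We use induction on $|\pi/N|$, taking $\T=\Lk$ when $N=\pi$. Otherwise, choose
$M\nsg\pi$ with $N<M$ such that $M/N$ is a $p$-group or a $p'$-group, and let
$\T$ be the system constructed for $M$. Note that $(\dagger_M)$ implies
$(\dagger_N)$. If $M/N$ is a $p'$-group, then $S_M=S_N$ and there is nothing
more to do.

Assume that $M/N$ is a $p$-group. We add the classes in
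$\Delta_N\smallsetminus\Delta_M$ one at a time, largest subgroups first, while
preserving $(\dagger_M)$. Let $Q$ be a fully normalized member of the next
class. Set $C=C_{S_M}(Q)$ and $R=QC$, so that $Q<R\nsg N_S(Q)$. For an object
$U$ of $\T_Q$, set
\[ D_U=\{\alpha\in\Aut_\T(U)\mid\rho(\alpha)|_Q=\Id,\ J(\alpha)\in M\}
\nsg\Aut_{\T_Q}(U). \]
If $\alpha\in D_U$ has order prime to $p$, then $J(\alpha)\in N$. So
$\alpha\in E(U)$ by Lemma \ref{coprime}, and $\alpha=1$ by $(\dagger_M)$. Thus
$D_U$ is a $p$-group.

If $U$ is radical in $\T_Q$, then $\delta(N_C(U))\le D_U\le\delta(U)$. Hence $U$
is its own normalizer in the $p$-group $UC$, and so $C\le U$. Also,
$C=C_U(Q)\cap S_M$ is invariant under $\Aut_{\T_Q}(U)$. Therefore Lemma
\ref{add} applies. In the enlarged system, $\Aut(Q)$ is isomorphic to a
subgroup of $\Aut_\T(R)$, and $E(Q)\cap J^{-1}(M)\cong D_R$ is a $p$-group.
This completes the induction.
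\end{proof}

\subsection{Identifying the covering space}

\begin{Thm}\label{cover}
Let $N$ and $\T$ be as in Proposition \ref{expand}, and let $N\le H\le\pi$.
Assume that $H$ is chosen in its conjugacy class so that $|S_H|$ is maximal.
Let $\T_H\subseteq\T$ be the subcategory whose objects are the $P\in\Delta_N$
with $P\le S_H$, and whose morphisms are those with $J(\varphi)\in H$. Then the
following hold.
\begin{enumerate}
\item[(a)] $\T_H$ is a transporter system over $S_H$.
\item[(b)] $|\T_H|$ is homotopy equivalent to the covering space of $|\Lk|$
with fundamental group $H$.
\item[(c)] The fusion system $\F_H\subseteq\F$ of $\T_H$ is saturated, and all
$\F_H$-centric subgroups are objects of $\T_H$.
\item[(d)] $J$ maps $\Aut_\T(S_N)$ onto $\pi/N$.
\end{enumerate}
\end{Thm}

\begin{proof}
Set $X=\pi/H$, with base point $x_0=H$. Let $S$ act on $X$ through $j$, and let
$S_x$ be the stabilizer of $x$. Thus $S_N\le S_x$ and $|S_x|\le|S_{x_0}|$ for
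all $x$, and $S_{x_0}=S_H$.

\smallskip\noindent\textbf{Step 1: }
Axioms (T1)--(T3) for $\T_H$ are inherited from $\T$, since $J$ is unchanged by
restriction. Let $V$ be a $p$-subgroup of $\Aut_{\T_H}(S_H)$. By Lemma
\ref{count}(b), we have $\varphi V\varphi^{-1}=\delta(V')$ for some isomorphism
$\varphi$ and some $V'\le S$. Then $V'$ fixes $J(\varphi)x_0$, so
$|V|\le|S_H|$. This proves (T4), and hence (a).

\smallskip\noindent\textbf{Step 2: }
Set $\Delta'=\{P\in\Delta_N\mid P\cap S_N\in\Delta_N\}$. This set is closed
under $\F$-conjugacy and overgroups. We claim that it contains all radical
objects of $\T$ and of $\T_H$.

Fix $P\in\Delta_N\smallsetminus\Delta'$, and set $P_0=P\cap S_N$. The group
\[ D=\{\alpha\in\Aut_\T(P)\mid\rho(\alpha)|_{P_0}=\Id,\ J(\alpha)\in N\} \]
is normal in $\Aut_\T(P)$. It is a $p$-group by Lemma \ref{coprime} and
$(\dagger_N)$, and it lies in $\Aut_{\T_H}(P)$ when $P\le S_H$. So it suffices
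to show that $D\not\le\delta(P)$. This assertion is invariant under isomorphism
in $\T$, so by (F2) we may assume that $P_0$ is fully normalized. Then
$C=C_{S_N}(P_0)$ is not contained in $P_0$, and hence not in $P$. Since $P$
normalizes $C$, we have $N_C(P)\not\le P$. As $\delta(N_C(P))\le D$, the claim
follows.

Let $\T'\subseteq\T$ and $\T'_H\subseteq\T_H$ be the full subcategories on the
objects in $\Delta'$. By Lemma \ref{delete}, $|\T'|\simeq|\T|$ and
$|\T'_H|\simeq|\T_H|$.

\smallskip\noindent\textbf{Step 3: }
Let $\C$ be the category whose objects are the pairs $(P,x)\in\Delta'\times X$,
and whose morphisms $(P,x)\to(Q,y)$ are the $\varphi\colon P\to Q$ with
$J(\varphi)x=y$. Then $|\C|$ is the connected covering space of $|\T'|$ with
fundamental group $H$. Let $\C_0$ be the full subcategory of pairs with
$P\le S_x$. If $P\in\Delta'$, then $P\cap S_x\in\Delta'$. So by \eqref{degree},
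restriction defines a functor $(P,x)\mapsto(P\cap S_x,x)$ from $\C$ to $\C_0$,
and the inclusions form a natural transformation from it to the identity. Hence
$|\C_0|\simeq|\C|$. In particular, $\C_0$ is connected.

For an object $(P,x)$ of $\C_0$, set
\[ \Rep(P,x)=\{S\varphi\in\Rep(P)\mid J(\varphi)x\in Sx_0\}. \]
Isomorphic objects give sets of the same size. If $P\nsg Q\le S_x$, then
$\Rep(P,x)$ is $Q$-invariant, and its fixed set is $\Rep(Q,x)$ by Lemma
\ref{count}(a). Every morphism in $\C_0$ is an isomorphism followed by a
sequence of such inclusions. So by connectedness, for every $(P,x)$,
\[ |\Rep(P,x)|\equiv|\Rep(S_H,x_0)|=[\Aut_{\T_H}(S_H):\delta(S_H)]
\not\equiv0\pmod p. \]
In particular, $\Rep(P,x)$ is not empty. Thus there is $\varphi\colon P\to S$
with $J(\varphi)x=x_0$, and $\varphi(P)\le S_H$ by \eqref{degree}. We have shown
that \emph{every object of $\C_0$ admits a morphism to $(S_H,x_0)$}.

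Consequently, $\C_0$ is equivalent to its full subcategory of pairs $(P,x_0)$,
which is $\T'_H$. This proves (b). For each $x\in X$, choose a morphism
$\gamma_x\colon(S_x,x)\to(S_H,x_0)$, taking $\gamma_{x_0}=\Id$. When $H=N$, each
$\gamma_x$ is an automorphism of $S_N$ with $J(\gamma_x)x=x_0$, and this
proves (d).

\smallskip\noindent\textbf{Step 4: }
Let $Q\le S_H$ be $\F_H$-centric, and let $Q'$ be $\F$-conjugate to $Q$. By
Lemma \ref{alperin} and Step 2, there are subgroups $Q=Q_0,\dots,Q_k=Q'$, and
automorphisms $\alpha_i$ of objects $U_i\in\Delta'$, such that $Q_{i-1}\le U_i$
and $\alpha_i(Q_{i-1})=Q_i$. Set $x_i=J(\alpha_i)x_{i-1}$. Then $Q_i\le S_{x_i}$
by \eqref{degree}. The composite
$\gamma_{x_i}\alpha_i\gamma_{x_{i-1}}^{-1}$, defined on
$\gamma_{x_{i-1}}(U_i\cap S_{x_{i-1}})$, is a morphism in $\T_H$. It takes
$\gamma_{x_{i-1}}(Q_{i-1})$ to $\gamma_{x_i}(Q_i)$.

So with $\gamma=\gamma_{x_k}$, the subgroup $\gamma(Q')$ is $\F_H$-conjugate to
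$Q$. Since $\gamma$ is defined on $S_NQ'$, we get
\[ \gamma(C_{S_N}(Q'))\le C_{S_H}(\gamma(Q'))\le\gamma(Q'). \]
Hence $C_{S_N}(Q')\le Q'$, and so $Q\in\Delta_N$. Point (c) now follows from
Proposition \ref{recognize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
By Theorem \ref{cover}(d) and the last statement in Proposition \ref{expand},
every finite $p$-solvable quotient of $\pi$ has order at most
$\max_P|\Aut_\Lk(P)|$. The normal subgroups with such a quotient are closed
under finite intersections. So one of largest index, $N_0$, is contained in all
the others. In particular, $O^p(\pi)$ and $O^{p'}(\pi)$ contain $N_0$, and their
quotients are a finite $p$-group and a finite $p'$-group.

Let $H\ge N_0$. In the three cases listed in (a), take $N$ to be $H$,
$O^p(\pi)$ or $O^{p'}(\pi)$, respectively. Otherwise take $N=N_0$. After
replacing $H$ by a conjugate, which does not change $Y$, Theorem \ref{cover}
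gives $Y\simeq|\T_H|$. Set $S'=S_H$ and $\F'=\F_H$.

In the cases listed in (a), each kernel $E(P)\cap J^{-1}(H)$ of $\T_H$ is a
$p$-group. If $H=N$, this is $(\dagger_N)$. If $\pi/N$ is a $p$-group, then
$E(P)$ is a $p$-group by $(\dagger_N)$. If $\pi/N$ is a $p'$-group, then
$S_N=S$ and $\T=\Lk$. So by Proposition \ref{recognize}, $\Lk'=\T_H^c$ is a
centric linking system for $\F'$, and $Y\simeq|\Lk'|$.

For the remaining $H$ we use \cite[Proposition 4.6]{OV}. This says that if a
transporter system for a saturated fusion system has all centric subgroups
among its objects, then its full subcategory on those subgroups, divided by the
groups $O^p(E(P))$, is a centric linking system with the same $p$-completed
nerve up to homotopy. By Theorem \ref{cover}(c) this applies to $\T_H$, and
(b) follows.
\end{proof}

By repeated application of (a), the conclusion $Y\simeq|\Lk'|$ also holds for
every subnormal subgroup $H\ge N_0$.

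\section{Quotients of order prime to $p$}

It remains to compute $\pi/O^{p'}(\pi)$. The category $O^{p'}_*(\F)$ is closed
under restriction, under inversion of isomorphisms, and under conjugation by
$\Aut_\F(S)$. In particular, $\Out^0_\F(S)$ is normal in $\Out_\F(S)$. The
quotient $\Gamma=\Out_\F(S)/\Out^0_\F(S)$ has order prime to $p$ by (I).

\begin{proof}[Proof of Theorem \ref{ThC}]
We first show that each $\F$-morphism with centric source $P$ has the form
$\varepsilon\circ\alpha|_P$, with $\alpha\in\Aut_\F(S)$ and $\varepsilon$ in
$O^{p'}_*(\F)$. Morphisms of this form are closed under composition and
restriction. So by Lemma \ref{alperin} and downward induction on $|P|$, it
suffices to treat automorphisms of a fully normalized centric subgroup $U<S$.
By the Frattini argument, $\Aut_\F(U)$ is the product of $O^{p'}(\Aut_\F(U))$
and the normalizer of $\Aut_S(U)$. The first factor lies in $O^{p'}_*(\F)$.
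Elements of the second extend to $N_S(U)$ by (II), so induction applies to them.

If $\varepsilon\circ\alpha|_P=\varepsilon'\circ\alpha'|_P$, then the restriction
of $\alpha'\alpha^{-1}$ to $\alpha(P)$ lies in $O^{p'}_*(\F)$. Hence $\alpha$ and
$\alpha'$ have the same class in $\Gamma$. Sending a morphism $\varphi$ of $\Lk$
with $\rho(\varphi)=\varepsilon\circ\alpha|_P$ to this class therefore defines a
functor $\Lk\to\Gamma$ which is trivial on inclusions. It induces a surjection
$\bar\theta\colon\pi\to\Gamma$.

Conversely, let $\theta$ be a homomorphism from $\pi$ to a finite $p'$-group.
Then $\theta J$ kills all automorphisms of $p$-power order in $\Lk$. In
particular it kills the groups $\delta(Z(P))$, so $\theta J(\varphi)$ depends
only on $\rho(\varphi)$. Since automorphisms of $p$-power order lift to
automorphisms of $p$-power order, $\theta J(\varphi)=1$ whenever $\rho(\varphi)$
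lies in $O^{p'}_*(\F)$. So the restriction of $\theta J$ to $\Aut_\Lk(S)$
induces a homomorphism $\eta$ on $\Gamma$, and $\theta=\eta\bar\theta$ by the
factorization above. Thus $\Ker(\bar\theta)=O^{p'}(\pi)$. By construction, the
resulting isomorphism $\pi/O^{p'}(\pi)\cong\Gamma$ is inverse to the one induced
by the natural map from $\Out_\F(S)=\Aut_\Lk(S)/\delta(S)$.
\end{proof}

\end{document}
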